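# The exact variation of fractional and tempered fractional Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boniece, Didier and Sabzikar proved that tempered fractional Lévy processes with memory parameter $0<d\le 1/2$ are Hölder continuous of order $d$ (first kind) or of every order below $d$ (second kind). This gives finite $p$-variation for $p>1/d$. We give a necessary and sufficient condition on the Lévy measure for finite $p$-variation, for every $p\ge1$. For $0\le d<1/2$ we compute the limiting $\Phi$-variation, with its exact constant, for every regularly varying $\Phi$ of index greater than one. We also show that an exact variation function exists in this class if and only if the Blumenthal–Getoor index is 2. The results cover untempered fractional Lévy processes and Lévy processes themselves.

## 1. Setting and known results

Let $L$ be a two-sided, centred, square-integrable Lévy process with Lévy measure $\nu$ and Gaussian variance $\sigma_0^2\ge0$. Put
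$$\bar\nu(x)=\nu\{|y|>x\},\qquad \sigma^2(x)=\sigma_0^2+\int_{|y|\le x}y^2\,\nu(dy).$$
The Blumenthal–Getoor index is $\beta=\inf\{u>0:\int_{|x|\le1}|x|^u\nu(dx)<\infty\}$ if $\sigma_0=0$, and $\beta=2$ otherwise.

For $d>-1/2$ and $\lambda>0$, consider
$$X(t)=\int_{\mathbb R}\big(\varphi(t-s)-\varphi(-s)\big)\,dL(s),$$
where $\varphi$ vanishes on $(-\infty,0)$ and on $(0,\infty)$ is one of
$$k(x)=\frac{x^d}{\Gamma(1+d)},\qquad \varphi_I(x)=k(x)e^{-\lambda x},\qquad \varphi_{II}(x)=\varphi_I(x)+\lambda\int_0^x\varphi_I(y)\,dy .$$
The kernels $\varphi_I,\varphi_{II}$ give the tempered processes $S^I,S^{II}$ of [BDS], where $\sigma_0=0$ is assumed. The kernel $k$, allowed only for $d<1/2$, gives the fractional Lévy process of [M], which we denote by $Y$. For $d=0$ we have $Y=L$. We use continuous versions for $d>0$ and càdlàg versions for $d=0$. Write $H=d+\frac12$, and $X(I)=X(v)-X(u)$ for $I=[u,v]$.

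A *gauge of index $p$* is an increasing homeomorphism $\Phi$ of $[0,\infty)$ that is regularly varying at $0$ with index $p$. Define
$$V_\Phi(X;T)=\sup_\pi\sum_{I\in\pi}\Phi(|X(I)|),\qquad V^*_\Phi(X;T)=\lim_{\delta\downarrow0}\ \sup_{\operatorname{mesh}\pi\le\delta}\ \sum_{I\in\pi}\Phi(|X(I)|),$$
where $\pi$ ranges over all finite partitions of $[0,T]$. For bounded paths these two quantities are finite or infinite together. When $\Phi(x)=x^p$ we write $V_p$ and $V_p^*$.

The best previous results known to me are the following.

* **Hölder regularity.** Theorems 2.6 and 2.12 of [BDS] give the Hölder bounds quoted in the abstract. For $d<0$ and symmetric $L$ they give unboundedness with positive probability. Mytnik and Neuman [MN] found the exact uniform modulus of such Volterra processes. It is determined by the largest jump, so the exponent $d$ cannot be increased. Pointwise Hölder exponents are studied in [Ba, N].
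* **The case $p=1$.** For $0<d<1/2$, $Y$ has finite variation if and only if $\sigma_0=0$ and $\int_{|x|\le1}|x|^{1/(1-d)}\nu(dx)<\infty$ (Bender, Lindner and Schicks [BLS]). Basse-O'Connor and Rosiński [BR] treat general kernels. For $1<p<2$, finite $p$-variation is a hypothesis in the pathwise theory of Fink and Klüppelberg [FK].
* **The case $d=0$.** For $1<p<2$, $V_p(L;1)<\infty$ if and only if $\sigma_0=0$ and $\int_{|x|\le1}|x|^p\nu(dx)<\infty$ (Bretagnolle [Br]). For $p>2$ it is always finite (Lépingle [Le]). Fristedt and Taylor [FT] found the limiting $\Phi$-variation of stable Lévy processes.
* **Exact gauges.** These are known for Brownian motion (Taylor [T]), for Gaussian processes including fractional Brownian motion [KK, DN], and for Hermite processes [BW].

## 2. New results

Let $0\le d<1/2$ and let $\Phi$ be a gauge of index $p>1$. Set $b=\Phi^{-1}$ and
$$h_n=2^{-n},\qquad b_n=b(h_n),\qquad c_n=\frac{b_n}{h_n^d},\qquad s_n=\frac{h_n\sigma^2(c_n)}{c_n^2}.$$
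With the conventions $e^{-1/0}=0$ and $\inf\emptyset=\infty$, define
$$J=\sum_{n\ge1}h_n\bar\nu(c_n),\qquad \alpha=\inf\Big\{a>0:\sum_{n\ge1}e^{-a^2/(2s_n)}<\infty\Big\}.$$
Finally, let
$$\kappa^2=\int_{\mathbb R}\big(k(1-s)-k(-s)\big)^2ds=\frac1{\Gamma(2d+2)\cos\pi d},\qquad K=\begin{cases}\kappa\alpha,&J<\infty,\\ \infty,&J=\infty.\end{cases}$$

**Theorem 1.** *For each of the three kernels and each $T>0$, almost surely*
$$\limsup_{h\downarrow0}\frac{|X(h)|}{b(h)}=K,\qquad V_\Phi^*(X;T)=K^pT+\sum_{0<t\le T}\Phi(|\Delta X(t)|).$$
*The sum vanishes if $d>0$ and is finite if $J<\infty$. Thus $X$ has finite $\Phi$-variation almost surely if $J$ and $\alpha$ are finite. Otherwise it almost surely has infinite $\Phi$-variation on every interval.*

**Theorem 2.** *Let $0\le d\le1/2$ and $p\ge1$. Then $V_p(X;1)<\infty$ almost surely if and only if the condition in the table holds.*

| Range | Condition |
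|---|---|
| $p>1/H$ | none |
| $p=1/H>1$ | $\Lambda:=\limsup_{x\downarrow0}\sigma^2(x)\log\log(1/x)<\infty$ |
| $p<1/H$ | $\sigma_0=0$ and $\int_{\lvert x\rvert\le1}\lvert x\rvert^{p/(1-pd)}\nu(dx)<\infty$ |
| $p=1/H=1$ | $\sigma_0=0$ and $\int_{\lvert x\rvert\le1}x^2\log(1/\lvert x\rvert)\,\nu(dx)<\infty$ |

*Moreover, for $0\le d<1/2$, almost surely*
$$V^*_{1/H}(X;T)=(2\kappa^2\Lambda)^{1/(2H)}\,T+\sum_{0<t\le T}|\Delta X(t)|^{1/H}.\tag{2.1}$$

For $d>1/2$ the tempered processes have finite variation [BDS, Proposition 3.1].

**Theorem 3.** *Let $0\le d<1/2$. There is a gauge of index greater than one with $0<K<\infty$ if and only if $\beta=2$.*

**Corollary 4.** *Let $0<d\le1/2$, $p_*=\max\{1,\beta/(1+d\beta)\}$ and $1\le u<\infty$. If $1/u+1/p_*>1$, then almost surely every continuous function of finite $u$-variation is Riemann–Stieltjes integrable against $X$ on $[0,1]$. If $1/u+1/p_*<1$, then almost surely some such function is not.*

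The integrands in Corollary 4 may be random and anticipating. The integrals constructed in [BDS] for $d<1/2$ have deterministic integrands.

**What is new.** The cases $p=1$ of Theorem 2 follow from [BLS, BR], and the cases $d=0$, $p\ne2$ are classical. The first row of the table is routine. For $d=0$, limsup formulas of the type in Theorem 1 are due to Bertoin, Doney and Maller [BDM], Savov [S] and Einmahl [E]. To my knowledge the following are new:

* the criterion for $d>0$ and all $1<p\le1/H$;
* the characterisation of Lévy processes with finite $2$-variation, which is the endpoint of Bretagnolle's theorem;
* the variation formula of Theorem 1 for general $\nu$, and the limsup formula for $d>0$ and general $\nu$;
* Theorem 3.

Gauges of index one other than $\Phi(x)=x$ are not treated.

For $d=0$ and $X=L$ the moment assumptions can be dropped. Deleting the jumps larger than $R$ and recentring does not change $K$. With probability tending to one as $R\to\infty$, it changes $L$ on $[0,T]$ only by a linear function.

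**Examples.** The simulations in [BDS] use $d=1/6$ and tempered stable noise of index $1.65$. Hölder continuity gives finite $6$-variation. By Theorem 2, the $p$-variation is finite exactly when $p>22/17$.

If $\sigma_0=0$ and $\sigma^2(x)=c/\log\log(1/x)$ near $0$, then $\Lambda=c$. For $0<d<1/2$ the limiting $1/H$-variation of $Y$ is then finite and positive, while that of fractional Brownian motion with the same covariance is infinite.

**Method.** Passing from a pointwise law to a variation law through Vitali coverings and a count of exceptional intervals is Taylor's idea [T]. The form of $\alpha$ and the use of normal approximation with summable errors follow [EL, BDM]. The main estimate is Proposition 8. It gives summable excess moments above the sharp constant, with no regularity assumption on $\nu$.

## 3. Preliminaries

In Sections 3–6 we assume $0\le d<1/2$. Constants $C$ do not depend on $n$, and finitely many initial terms of a series may be ignored.

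### Gauges

We may replace $\Phi$ on $[M,\infty)$ by $\Phi(M)(x/M)^p$. This changes neither $K$ nor the variation of a path of oscillation below $M$, and $M$ is arbitrary. After this change, Potter's bounds and the uniform convergence theorem [BGT, §1.5] give
$$\Phi(yx)\le C_wy^w\Phi(x)\qquad(x>0,\ y\ge1,\ w>p),\tag{3.1}$$
$$\Phi(x+y)\le(1+\eta)\Phi(x)+C_\eta\Phi(y)\qquad(x,y\ge0,\ \eta>0).\tag{3.2}$$
To get (3.2), note that $\sup_x\Phi((1+\epsilon)x)/\Phi(x)\to1$ as $\epsilon\to0$, and use (3.1) when $y>\epsilon x$. As $h\to0$, we also have $\Phi(Ab(h))/h\to A^p$, and $b(\theta h)/b(h)\to\theta^{1/p}$ locally uniformly in $\theta>0$.

### Removing the tempering

The function $\psi=\varphi-k$ is locally absolutely continuous on $\mathbb R$, and $\psi'\in L^2(\mathbb R)$. Indeed, $\psi'(x)=O(x^d)$ at $0+$ and $\psi'(x)=O(x^{d-1})$ at infinity. By the stochastic Fubini theorem,
$$X(t)-Y(t)=\int_0^t\xi(u)\,du,\qquad \xi(u)=\int\psi'(u-s)\,dL(s),$$
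where $\xi$ is stationary and square integrable.

Since $\Phi(x)=o(x)$, we get $V_\Phi^*(X-Y;T)=0$. By (3.2), $V^*_\Phi(X;T)=V^*_\Phi(Y;T)$. The two processes have the same jumps. Also
$$\sum_nb_n^{-2}\,\mathbb E\sup_{0\le t\le h_n}|X(t)-Y(t)|^2\le C\sum_n(h_n/b_n)^2<\infty,$$
so they have the same limsup. It therefore suffices to prove Theorem 1 for $Y$.

### Oscillations

For $I=[u,v]$ let $f_I(s)=k(v-s)-k(u-s)$. Then
$$Y(I)=\int f_I\,dL,\qquad \|f_I\|_2=\kappa|I|^H,\qquad \|f_I\|_\infty\le |I|^d/\Gamma(1+d).$$
For $d>0$, integration by parts gives the representation [M]
$$Y(t)=\frac1{\Gamma(d)}\int_{\mathbb R}\big((t-s)_+^{d-1}-(-s)_+^{d-1}\big)L(s)\,ds.\tag{3.3}$$
Let $L^*(t)=\sup_{|s|\le t}|L(s)|$, and take $0\le t\le h$. The absolute value of the kernel in (3.3) has integral at most $Ch^d$ over $|s|\le h$. For $s<-h$ it is at most $h|s|^{d-2}$. Summing over dyadic shells gives
$$\operatorname{osc}(Y;[0,h])\le Ch^d\sum_{j\ge0}2^{-j(1-d)}L^*(2^jh),\tag{3.4}$$
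where $C$ depends only on $d$. This also holds for $d=0$. Doob's inequality now gives
$$\|\operatorname{osc}(Y;[0,h])\|_2\le Ch^H.\tag{3.5}$$

An interval $I$ has *level $n$* if $h_n/2<|I|\le h_n$. It then lies in some *block* $Q_{n,j}=[jh_n,(j+2)h_n]$. A block contains at most four non-overlapping intervals of level $n$. Summing over blocks and taking expectations proves the following statement for any càdlàg process $Z$ with stationary increments:
$$\|\operatorname{osc}(Z;[0,h])\|_2=O(h^\gamma)\ \text{ and }\ 1/\gamma<u\le2\quad\Longrightarrow\quad V_u(Z;T)<\infty\ \text{ a.s.}\tag{3.6}$$

### The case $p>1/H$

Here $h_n/c_n^2=h_n^{2H}/b_n^2$ is summable. Hence $J<\infty$, $\sum s_n<\infty$ and $K=0$. The limsup is zero by (3.5).

There is $u<p$ with $V_u(Y;T)<\infty$ almost surely, by (3.6) if $d>0$ and by [Le] if $d=0$. Increments of size at most $\eta$ contribute at most $V_u(Y;T)\sup_{x\le\eta}\Phi(x)/x^u$ to a variation sum, and this tends to zero with $\eta$. As the mesh tends to zero, each larger increment is within $o(1)$ of a jump that its interval contains, one of the finitely many exceeding $\eta/2$. Conversely, any finite set of jumps can be isolated in short intervals. So $V_\Phi^*(Y;T)=\sum\Phi(|\Delta Y(t)|)$, as claimed.

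**From now until the end of Section 6, assume $1<p\le1/H$.** Define $q$ by $1/q=1/p-d$. Then
$$\frac1{1-d}<q\le2,\qquad \frac{c_{n+1}}{c_n}\to2^{-1/q}.$$
Fix $r\in(1/(1-d),q)$. If $d>0$, then $q>p$, and we also require $r>p$. Put
$$m_n=h_n\int_{|x|\le c_n}\Big(\frac{|x|}{c_n}\Big)^3\nu(dx),\qquad \ell_n=h_n\int_{|x|>c_n}\Big(\frac{|x|}{c_n}\Big)^r\nu(dx).$$

**Lemma 5.** *If $J<\infty$, then $\sum m_n<\infty$ and $\sum\ell_n<\infty$. If in addition $p<1/H$, then $\alpha=0$ when $\sigma_0=0$, and $\alpha=\infty$ when $\sigma_0>0$.*

*Proof.* The sequence $h_nc_n^{-u}$ eventually grows geometrically if $u>q$, and eventually decays geometrically if $u<q$. So for $n_0$ large, $j\ge n_0$ and $c_{j+1}<|x|\le c_j$,
$$\sum_{n_0\le n\le j}h_n(|x|/c_n)^u\le Ch_j\quad(u>q),\qquad \sum_{n>j}h_n(|x|/c_n)^r\le Ch_j.$$
Integrate against $\nu$ and use $\sum_jh_j\bar\nu(c_{j+1})\le2J$. The region $|x|>c_{n_0}$ contributes at most $C\int_{|x|>c_{n_0}}|x|^r\nu(dx)<\infty$ to $\sum\ell_n$. Taking $u=3$ proves the first assertion.

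If $p<1/H$, then $q<2$ and we may take $u=2$. This gives $\sum s_n<\infty$ when $\sigma_0=0$. When $\sigma_0>0$, we have $s_n\to\infty$. ∎

**Lemma 6.**

(a) *Let $\xi$ be centred, square integrable and infinitely divisible, with Lévy measure $\mu$. Let $G$ be centred Gaussian with the same variance. For $z\in\mathbb R$ and $\eta>0$,*
$$\mathbb P(\xi>z)\ge\mathbb P(G>z+\eta)-C\eta^{-3}\int|x|^3\mu(dx).$$

(b) *Let $E_n$ be independent events with $\sum\mathbb P(E_n)=\infty$. If $F_n\subset E_n$ and $\mathbb P(F_n)\ge\frac12\mathbb P(E_n)$, then $\mathbb P(F_n\text{ infinitely often})\ge\frac14$.*

*Proof.* (a) Choose a smooth $g$ with $1_{(z+\eta,\infty)}\le g\le1_{(z,\infty)}$ and $\|g'''\|_\infty\le C\eta^{-3}$. Let $Z,B$ be independent Lévy processes with $Z_1\sim\xi$ and $B_1\sim G$. Subtracting their generators shows that the derivative of $t\mapsto\mathbb Eg(Z_t+B_{1-t})$ is the expectation of
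$$\int\big(g(y+x)-g(y)-xg'(y)-\tfrac12x^2g''(y)\big)\mu(dx)$$
at $y=Z_t+B_{1-t}$. Apply Taylor's formula and integrate over $t\in[0,1]$.

(b) This is the Kochen–Stone argument. With $S=\sum_{n=N}^M\mathbb P(E_n)$, Cauchy–Schwarz gives $\mathbb P(\bigcup_{n=N}^MF_n)\ge(S/2)^2/(S+S^2)$. Let $M\to\infty$ and then $N\to\infty$. ∎

We also use a standard consequence of the Burkholder–Davis–Gundy inequality. If $M$ is a centred Lévy process with no Gaussian part and Lévy measure $\mu$, then, since $1<r<2$,
$$\mathbb E\Big|\int g\,dM\Big|^r\le C\|g\|_r^r\int|x|^r\mu(dx),\qquad \mathbb EM^*(t)^r\le Ct\int|x|^r\mu(dx).\tag{3.7}$$

## 4. The lower bound at a fixed time

**Proposition 7.** *Almost surely, $K_0:=\limsup_n|Y(h_n)|/b_n\ge K$.*

*Proof.* For $h<\delta$, the region $|s|>\delta$ contributes at most $Ch\int_{-\infty}^{-\delta}|s|^{d-2}|L(s)|\,ds=o(b(h))$ to $Y(h)$ in (3.3). So $K_0$ depends only on the germ of $L$ at $0$. This is also true for $d=0$. By Blumenthal's zero–one law, $K_0$ is almost surely constant. We may assume that it is finite.

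Write $f=f_{[0,1]}$ and $f_n=f_{[0,h_n]}$, so that $f_n(s)/b_n=f(s/h_n)/c_n$.

*Step 1: $J<\infty$.* Suppose $J=\infty$, and fix $A>4K_0+2$. For some fixed $m$ we have $Ac_n\le c_{n-m}$ for all large $n$. Hence $\sum h_n\bar\nu(Ac_n)=\infty$.

Choose intervals $T_n\subset(h_n/4,h_n/2]$ such that $B_n=T_n\times\{|x|>Ac_n\}$ has $ds\,\nu(dx)$-measure $\frac14\min\{1,h_n\bar\nu(Ac_n)\}$. Let $E_n$ be the event that the jump measure of $L$ has exactly one point in $B_n$. These events are independent, and $\sum\mathbb P(E_n)=\infty$.

Write $Y(h_n)/b_n=U_n+U_n'$, where $U_n$ is the sum of $f_n(s)x/b_n$ over the points $(s,x)$ in $B_n$. Then $U_n'$ is independent of those points. Since $\mathbb P(U_n\ne0)\le\frac14$ and $\mathbb P(|Y(h_n)|/b_n\le K_0+1)\to1$, we have $\mathbb P(|U_n'|\le K_0+1)\ge\frac12$ for large $n$.

On $E_n$ we have $|U_n|\ge A/2$, because $f\ge\frac12$ on $(\frac14,\frac12]$. Lemma 6(b), with $F_n=E_n\cap\{|U'_n|\le K_0+1\}$, gives $K_0\ge A/2-K_0-1$. This contradicts the choice of $A$.

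*Step 2: $K_0\ge\kappa\alpha$.* Let $0<a<\kappa\alpha$. Put $\kappa_m^2=\int_{2^{-m}<|s|\le2^m}f(s)^2ds$, and choose $m$ and $\eta>0$ with $a+2\eta<\kappa_m\alpha$. Now define
$$U_n=\frac1{b_n}\int_{2^{-m}h_n<|s|\le2^mh_n}f_n\,dL,\qquad U_n'=\frac{Y(h_n)}{b_n}-U_n .$$
These two variables are independent. Choose deterministic signs $\epsilon_n$ with $\mathbb P(\epsilon_nU_n'\ge0)\ge\frac12$, and let $E_n=\{\epsilon_nU_n>a\}$.

By (3.7), the part of $U_n$ driven by the compensated jumps larger than $c_n$ has $r$-th absolute moment at most $C\ell_n$. The remaining part has variance $\kappa_m^2s_n$, and its Lévy measure has third absolute moment at most $Cm_n$. With $G$ standard normal, Lemma 6(a) and Markov's inequality give
$$\mathbb P(E_n)\ge\mathbb P\big(\kappa_m\sqrt{s_n}\,G>a+2\eta\big)-C(m_n+\ell_n).$$
Take $z$ with $(a+2\eta)/\kappa_m<z<\alpha$. The Gaussian probability is at least a positive constant times $e^{-z^2/(2s_n)}$. By Lemma 5 and the definition of $\alpha$, $\sum\mathbb P(E_n)=\infty$.

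The series diverges along some residue class modulo $2m$. Along this class the domains of integration are disjoint, so the $E_n$ are independent. Lemma 6(b), with $F_n=E_n\cap\{\epsilon_nU_n'\ge0\}$, gives $K_0\ge a$. ∎

## 5. The upper bound on a block

Assume $K<\infty$. Then $J<\infty$ and $s_n\to0$. Put $w=r$ if $d>0$, and $w=3$ if $d=0$. In both cases $p<w<4$.

For nonnegative random variables $Z_n$, write
$$Z_n\preceq z\quad\text{if}\quad\sum_n\mathbb E(Z_n-z)_+^w<\infty .$$
Such bounds can be added, multiplied by positive constants, and combined in maxima of a fixed finite number of sequences. If $\sum\mathbb EZ_n^u<\infty$ for some $u\ge w$, then $Z_n\preceq\eta$ for every $\eta>0$.

For $I=[u,v]$ of level $n$, define $\widetilde Y(I)=Y(I)$ if $d>0$. If $d=0$, define
$$\widetilde Y(I)=L(I)-\sum_{u<t\le v}\Delta L(t)\,1_{\{|\Delta L(t)|>c_n\}}.\tag{5.1}$$
Let
$$R_{n,j}=\sup\big\{|\widetilde Y(I)|/b(|I|):\ I\subset Q_{n,j}\text{ of level }n\big\}.$$
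The law of $R_{n,j}$ does not depend on $j$.

**Proposition 8.** *$R_{n,0}\preceq A$ for every $A>K$.*

*Proof.* Fix $a>\alpha$, and fix $\rho\le\frac14$ with $1/\rho$ an integer. Let $B=\rho^{-1/2}\max\{1,1/(\kappa\Gamma(1+d))\}$. Choose $\varepsilon\in(0,1)$ so small that $a^2(2-e^{a\varepsilon B})>\alpha^2$. Then
$$e_n=\exp\big(-a^2(2-e^{a\varepsilon B})/(2s_n)\big)$$
is summable.

For $n$ so large that $s_n\le1$, split $L=L_1+L_2+L_3$ into centred Lévy processes depending on $n$:

* $L_1$ has the Gaussian part and the jumps of size at most $\varepsilon s_nc_n$;
* $L_2$ has the jumps of size in $(\varepsilon s_nc_n,c_n]$;
* $L_3$ has the jumps of size greater than $c_n$.

Let $Y=Y_1+Y_2+Y_3$ be the corresponding decomposition. If $s_n=0$, then $L_1=L_2=0$, and the estimates for these parts are trivial.

*Large jumps.* By (3.7), $\|L_3^*(2^jh_n)\|_r\le Cc_n(2^j\ell_n)^{1/r}$. Since $1/r<1-d$, (3.4) and Minkowski's inequality give
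$$\mathbb E\big(\operatorname{osc}(Y_3;Q_{n,0})/b_n\big)^r\le C\ell_n.$$
We use this when $d>0$. When $d=0$, only the compensating drift of $L_3$ remains in (5.1), and its contribution has absolute value at most $\ell_nb_n$. In both cases, by Lemma 5, the contribution of $L_3$ to $R_{n,0}$ is $\preceq\eta$ for every $\eta>0$.

*Intermediate jumps.* Let $v_n=\mathbb EL_2(h_n)^2/c_n^2$. Then $v_n\le s_n$ and $v_n\le m_n/(\varepsilon s_n)$. Multiplying these bounds gives
$$v_n^2\le m_n/\varepsilon .$$
For $\tau\ge1$, the formula for the fourth moment in terms of cumulants gives
$$\mathbb EL_2(\tau h_n)^4/c_n^4\le3\tau^2v_n^2+\tau m_n\le C\tau^2m_n.$$
By Doob's inequality, (3.4) and $d<\frac12$,
$$\mathbb E\big(\operatorname{osc}(Y_2;Q_{n,0})/b_n\big)^4\le Cm_n .$$
So the contribution of $L_2$ is also $\preceq\eta$ for every $\eta>0$.

*Small jumps.* Let $g$ be deterministic with
$$\|g\|_2^2\le h_n/c_n^2,\qquad\|g\|_\infty\le B/c_n.\tag{5.2}$$
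The inequality $e^y-1-y\le\frac12y^2e^{|y|}$ gives
$$\log\mathbb E\exp\Big(\pm\frac a{s_n}\int g\,dL_1\Big)\le\frac{a^2e^{a\varepsilon B}}{2s_n}.$$
Since $s_n\le1$, Markov's inequality yields
$$\mathbb P\Big(\Big|\int g\,dL_1\Big|>a+y\Big)\le2e_ne^{-ay}\qquad(y\ge0).\tag{5.3}$$

Consider the grid $\rho h_n\mathbb Z$ in $Q_{n,0}$. If $I'$ has grid endpoints and length $\tau h_n$ with $\tau\ge\rho$, then $g=f_{I'}/(\kappa\tau^Hb_n)$ satisfies (5.2). The number of such intervals does not depend on $n$. Hence
$$G_n:=\max_{I'}\frac{|Y_1(I')|}{\kappa(|I'|/h_n)^Hb_n}\preceq a.$$

For $\tau\ge\rho$, the function $1_{[0,\tau h_n]}/(\sqrt\tau c_n)$ also satisfies (5.2). Use Doob's maximal inequality in place of Markov's, on each side of $0$. For
$$W_{n,j}=\frac{L_1^*(2^j\rho h_n)}{(2^j\rho)^{1/2}c_n}$$
this gives $\mathbb P(W_{n,j}>a+y)\le4e_ne^{-ay}$. So $\|(W_{n,j}-a)_+\|_w\le Ce_n^{1/w}$, uniformly in $j\ge0$. By (3.4),
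$$\operatorname{osc}(Y_1;[0,\rho h_n])/b_n\le C\rho^H\sum_{j\ge0}2^{-j(1/2-d)}W_{n,j}.$$
Let $O_n$ be the largest oscillation of $Y_1/b_n$ over a grid cell in $Q_{n,0}$. Minkowski's inequality and stationarity of increments give $O_n\preceq C_d\rho^Ha$, where $C_d$ depends only on $d$.

Now let $I\subset Q_{n,0}$ have length $\theta h_n$ with $\theta\in(\frac12,1]$. Round its endpoints down to the grid. The resulting interval has positive length at most $(1+2\rho)|I|$. Therefore
$$\frac{|Y_1(I)|}{\theta^Hb_n}\le\kappa(1+2\rho)G_n+4O_n.$$
Also $\theta^Hb_n/b(|I|)\le2^{1/p-H}+o(1)$, uniformly in $\theta$.

*Conclusion.* Adding the three contributions shows that $R_{n,0}\preceq A$ whenever
$$A>2^{1/p-H}a\big(\kappa(1+2\rho)+4C_d\rho^H\big).$$
Let $\rho\downarrow0$ and $a\downarrow\alpha$. The right side tends to $2^{1/p-H}\kappa\alpha$. This equals $K$, because either $p=1/H$ or, by Lemma 5, $\alpha=0$. ∎

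## 6. Proof of Theorem 1

### The limsup

The lower bound is Proposition 7. For the upper bound, let $K<A<\infty$. Applying Proposition 8 at a level between $K$ and $A$ gives
$$\sum_n\mathbb E\big[R_{n,0}^w1_{\{R_{n,0}>A\}}\big]<\infty.\tag{6.1}$$
Thus $R_{n,0}\le A$ for all large $n$, almost surely. Since $J<\infty$, for all large $n$ the block $Q_{n,0}$ contains no jump larger than $c_n$. Hence $\limsup_{h\downarrow0}|Y(h)|/b(h)\le A$.

### The lower bound for the variation

By Proposition 7, stationarity of increments and Fubini's theorem, almost surely
$$\limsup_n|Y(t+h_n)-Y(t)|/b_n\ge K\quad\text{for almost every }t.$$
Fix such a path and $\delta>0$. Surround any finite set of its jumps in $(0,T)$ by disjoint, arbitrarily short intervals. Almost surely there is no jump at $T$.

If $K>0$, take $0<a<K$. The intervals $I$ with $|I|\le\delta$ and $\Phi(|Y(I)|)\ge a^p|I|$ form a Vitali cover of almost all of the rest of $(0,T)$. So finitely many disjoint such intervals fill that set up to arbitrarily small measure.

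Complete all the chosen intervals to a partition of mesh at most $\delta$. Letting $a\uparrow K$ and exhausting the jumps gives
$$V_\Phi^*(Y;T)\ge K^pT+\sum_{0<t\le T}\Phi(|\Delta Y(t)|).$$

### The upper bound for the variation

Let $K<A<\infty$. By (6.1), almost surely
$$\Theta_N:=\sum_{n\ge N}h_n\sum_{0\le j\le T/h_n}R_{n,j}^w1_{\{R_{n,j}>A\}}\longrightarrow0\qquad(N\to\infty).$$
If $I\subset Q_{n,j}$ has level $n$, then (3.1) gives
$$\Phi(|\widetilde Y(I)|)\le\Phi(Ab(|I|))+C_Ah_nR_{n,j}^w1_{\{R_{n,j}>A\}}.$$
Each block contains at most four non-overlapping intervals of level $n$. Hence, almost surely,
$$\sum_{I\in\mathcal I}\Phi(|\widetilde Y(I)|)\le A^p\sum_{I\in\mathcal I}|I|+o(1)\qquad(\delta\to0),\tag{6.2}$$
uniformly over families $\mathcal I$ of non-overlapping subintervals of $[0,T]$ of length at most $\delta$. For $d>0$, letting $A\downarrow K$ completes the proof.

### Restoring the jumps when $d=0$

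Now $c_n=b_n$. For $c_{n+1}<|x|\le c_n$ we have $\Phi(|x|)\le h_n$. Also $\Phi(x)=O(x^2)$ at infinity. So $J<\infty$ implies
$$M:=\int\Phi(|x|)\,\nu(dx)<\infty.$$
For a jump $x$ at time $t$, let $N_t$ count the jumps of size at least $|x|$ within time distance $\Phi(|x|)$ of $t$, including this jump. Under the Palm distribution, $N_t-1$ is Poisson with mean $2\Phi(|x|)\nu\{|y|\ge|x|\}\le2M$. Mecke's formula therefore gives
$$\mathbb E\sum_{0<t\le T}N_t^6\,\Phi(|\Delta L(t)|)<\infty.\tag{6.3}$$
In particular, the jump sum in Theorem 1 is finite whenever $J<\infty$.

Take a partition of mesh at most $\delta$. Call $I$ *marked* if the sum in (5.1) has at least one term. List those jumps as $x_1,x_2,\dots$ in order of decreasing absolute value, with times $t_1,t_2,\dots$. Each satisfies $\Phi(|x_i|)>h_n\ge|I|$. This has two consequences.

First, the total length of the marked intervals is at most $\sum_{0<t\le T}\min\{\delta,\Phi(|\Delta L(t)|)\}$, which tends to $0$. By (6.2),
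$$\sum_{I\text{ marked}}\Phi(|\widetilde Y(I)|)\to0.\tag{6.4}$$

Second, $i\le N_{t_i}$. Since $\sum_{i\ge2}i^{-2}<1$, we have $\sum_{i\ge2}|x_i|\le\max_{i\ge2}i^2|x_i|$. By (3.1) with $w=3$,
$$\Phi\Big(\sum_{i\ge2}|x_i|\Big)\le C\sum_{i\ge2}N_{t_i}^6\Phi(|x_i|).$$
A jump can have rank $i\ge2$ only if another jump at least as large lies within distance $\delta$. For each fixed jump this fails once $\delta$ is small. By (6.3) and dominated convergence,
$$\sum_{I\text{ marked}}\Phi\Big(\sum_{i\ge2}|x_i|\Big)\to0.\tag{6.5}$$
Both (6.4) and (6.5) hold uniformly over partitions of mesh at most $\delta$.

On a marked interval, apply (3.2) to $|L(I)|\le|x_1|+\sum_{i\ge2}|x_i|+|\widetilde Y(I)|$. On the unmarked intervals, apply (6.2). This gives
$$V_\Phi^*(L;T)\le A^pT+(1+\eta)\sum_{0<t\le T}\Phi(|\Delta L(t)|).$$
Let $A\downarrow K$ and $\eta\downarrow0$.

Finally, the assertion about every interval follows from stationarity of increments, applied to intervals with rational endpoints. ∎

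## 7. Power variation and integration

### Proof of Theorem 2

*The case $d<1/2$, $p>1$.* Apply Theorem 1 with $\Phi(x)=x^p$. The range $p>1/H$ was treated in Section 3. For $p\le1/H$ we have $c_n=h_n^{1/q}$ with $q=p/(1-pd)$. Hence $J<\infty$ exactly when $\int_{|x|\le1}|x|^q\nu(dx)<\infty$. Together with Lemma 5, this settles $p<1/H$.

If $p=1/H$, then $q=2$ and $J<\infty$. The sequence $s_n=\sigma^2(2^{-n/2})$ is nonincreasing, and $\limsup s_n\log n=\Lambda$. If $a^2>2\Lambda$, the series defining $\alpha$ converges. Conversely, if it converges, its terms are eventually at most $1/n$ by monotonicity, so $a^2\ge2\Lambda$. Thus $\alpha^2=2\Lambda$. This proves the second row and (2.1).

*The case $d=1/2$, $p>1$.* The kernel is $O(x^{1/2})$ at $0+$, and its derivative is $O(x^{-1/2})$ at $0+$ and decays exponentially. So $\mathbb EX(h)^2\le Ch^2\log(1/h)$ for small $h$. Dyadic chaining gives, for every $\gamma<1$,
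$$\|\operatorname{osc}(X;[0,h])\|_2\le2\sum_{j\ge0}2^{j/2}\|X(2^{-j}h)\|_2=O(h^\gamma).$$
Now (3.6) gives finiteness for $1<p\le2$, and hence for all $p>1$.

*The case $p=1$.* For $d=0$, the process $X-L$ has finite variation, and the criterion for $L$ is classical.

For $d>0$ we use [BR, Theorems 3.1 and 3.3, Proposition 3.5]. For square-integrable $L$ and absolutely continuous $\varphi$, these results say that the conditions
$$\sigma_0^2\int\varphi'(s)^2ds<\infty,\qquad\iint\min\{|x\varphi'(s)|,|x\varphi'(s)|^2\}\,ds\,\nu(dx)<\infty$$
are sufficient for $X$ to have finite variation, and necessary if $L$ has infinite variation.

Here $\varphi'(s)\sim s^{d-1}/\Gamma(d)$ at $0+$, and $\varphi'\in L^2(1,\infty)$. So the first condition means $\sigma_0=0$. The $ds$-integral in the second is $O(x^2)$ for large $|x|$. As $x\to0$, it is comparable to $|x|^{1/(1-d)}$ if $d<1/2$, and to $x^2\log(1/|x|)$ if $d=1/2$. These give the conditions in the table. They hold automatically when $L$ has finite variation. ∎

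**Remark.** Remark 2.16 of [BDS] asks whether $d=1/2$ always gives a semimartingale. It does not. Since $X$ is continuous and has finite $p$-variation for some $p<2$, its quadratic variation vanishes. So it is a semimartingale only if it has finite variation. The last row of the table, which comes from [BR], excludes this for $\nu(dx)=|x|^{-3}\log^{-2}(1/|x|)1_{\{|x|<1/2\}}dx$.

### Proof of Corollary 4

By Theorem 2, $V_p(X;1)<\infty$ almost surely for every $p>p_*$. Young's theorem [Y] gives integrability when $1/u+1/p>1$. This proves the first assertion.

For the second, let $p$ be conjugate to $u$. Then $1<p<p_*$, so $d<1/2$, and $V_p(X;1)=\infty$ almost surely by Theorems 1 and 2. Fix such a path, and suppose that every continuous $f$ of finite $u$-variation is integrable. By the Banach–Steinhaus theorem applied to dyadic Riemann sums, $f\mapsto\int f\,dX$ is bounded for the norm $\|f\|_\infty+V_u(f;1)^{1/u}$.

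Given a partition $(I_i)$, let $\chi_i$ be trapezoidal functions of height one supported in $I_i$. The norm of $\sum a_i\chi_i$ is at most $C\|a\|_{\ell^u}$, because each increment involves at most two of the $\chi_i$. As the trapezoids approach the indicators of the intervals, $\int\chi_i\,dX\to X(I_i)$ by continuity of $X$. Hence $|\sum a_iX(I_i)|\le C\|a\|_{\ell^u}$, uniformly over partitions. By duality $V_p(X;1)<\infty$, a contradiction. ∎

## 8. Proof of Theorem 3

*Necessity.* If $p\ne1/H$, then $K\in\{0,\infty\}$ by Section 3. Suppose $p=1/H$ and $\beta<2$. Then $c_n=2^{-n/2+o(n)}$, and $\sigma^2(x)=O(x^\theta)$ for some $\theta>0$. So $s_n$ decays exponentially and $\alpha=0$. Again $K\in\{0,\infty\}$.

*Sufficiency when $\sigma_0>0$.* Take $b(h)=h^H\sqrt{\log\log(1/h)}$ near $0$. Then $J<\infty$ and $s_n\sim\sigma_0^2/\log n$, so $\alpha=\sqrt2\,\sigma_0$.

*Sufficiency when $\sigma_0=0$ and $\beta=2$.* Let $\mu$ be the image of $x^21_{\{|x|\le1\}}\nu(dx)$ under $x\mapsto\log(1/|x|)$. For $u\ge0$ put $S(u)=\mu[u,\infty)=\sigma^2(e^{-u})$. Since $\beta=2$, we have $\int e^{\theta v}\mu(dv)=\infty$ for all $\theta>0$. In particular $S>0$.

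**Claim.** For all $\eta,\epsilon\in(0,1)$ there are arbitrarily large $u$ with
$$\int e^{-\eta|v-u|}\mu(dv)\le\epsilon S(u).$$

Suppose this fails for all $u\ge u_0$. Take $0<\theta<\epsilon\eta/4$, and put $M_N=\int e^{\theta\min(v,N)}\mu(dv)$. Multiply the reverse inequality by $e^{\theta u}$ and integrate over $[u_0,N]$. For $u\le N$ we have $u\le\min(v,N)+|v-u|$, so
$$\frac\epsilon\theta\big(M_N-e^{\theta u_0}S(0)\big)\le\frac4\eta M_N.$$
Thus $M_N$ is bounded in $N$. This contradiction proves the claim.

**Construction of the gauge.** For $m\ge1$ let $\eta_m=e^{-m}$. By the claim, we can choose $u_m\ge e^m$, with $u_{m+1}>4u_m$, such that
$$\int e^{-\eta_m|v-u_m|}\mu(dv)\le2^{-m}S(u_m).\tag{8.1}$$
We also take $u_m$ so large that $g_m(u):=\frac2me^{-\eta_m|u-u_m|}$ is at most $2^{-m}(1+u)^{-2}$ for all $u\ge0$ outside $(u_m/2,2u_m)$. Define
$$\omega(u)=(1+u)^{-2}+\sum_{m\ge1}\frac{e^{-2\eta_m|u-u_m|}}{mS(u_m)}.$$
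By (8.1), $S(u)\le2S(u_m)e^{\eta_m|u-u_m|}$. So the $m$-th term is at most $g_m(u)/S(u)$, and the series and its derivative converge locally uniformly. Since the intervals $(u_m/2,2u_m)$ are disjoint,
$$\omega(u)S(u)\le C(1+u)^{-2}+\sup_mg_m(u).\tag{8.2}$$
Also $\int\omega\,d\mu<\infty$ by (8.1).

The terms with $m\ge M$ have logarithmic derivative at most $2\eta_M$ in absolute value. The finitely many earlier terms and their derivatives are $o((1+u)^{-2})$. Hence $\omega'(u)/\omega(u)\to0$ as $u\to\infty$ through points other than the $u_m$. It follows that $\Psi(x)=x^2\omega(\log(1/x))$ is strictly increasing near $0$ and regularly varying with index $2$.

Choose a gauge whose inverse near $0$ is $b(h)=h^d\Psi^{-1}(h)$. It has index $1/H$. Write $c_n=\Psi^{-1}(h_n)=e^{-v_n}$. Then
$$v_{n+1}-v_n\to\tfrac12\log2,\qquad s_n=\omega(v_n)S(v_n),\qquad J\le C+2\int\omega\,d\mu<\infty.$$
The last bound holds because, for small $|x|$, the inequality $c_n<|x|$ is equivalent to $h_n<\Psi(|x|)$.

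**The constant $\alpha$ is positive.** On $[u_m-e^m,u_m]$ we have $\omega S\ge e^{-2}/m$. For large $m$ this interval contains at least $e^m$ of the $v_n$. These contribute at least $\exp(m-a^2e^2m/2)$ to the series defining $\alpha$. So the series diverges for small $a$.

**The constant $\alpha$ is finite.** We have $1/g_m(u)\ge(m+\eta_m|u-u_m|)/2$. By (8.2),
$$\sum_ne^{-a^2/(2s_n)}\le\sum_ne^{-a^2(1+v_n)^2/(4C)}+\sum_me^{-a^2m/8}\sum_ne^{-a^2\eta_m|v_n-u_m|/8}.$$
The first series on the right converges, and the last inner sum is $O(e^m)$. So the right side is finite for $a=3$. Hence $0<K<\infty$. ∎

## 9. Two complements to the path theorems of [BDS]

The following elementary statement removes the loss in the exponent from Theorem 2.12(a) of [BDS]. It also removes the symmetry assumption from Theorems 2.6(b) and 2.12(b), and makes their conclusion almost sure.

**Proposition 9.** *Let $\sigma_0=0$.*

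(a) *For $0<d\le1/2$, $S^{II}$ is almost surely locally $d$-Hölder.*

(b) *For $-1/2<d<0$, every version of $X$ is almost surely unbounded on each open interval in which $L$ jumps. If $\nu(\mathbb R)=\infty$, this is every open interval.*

*Proof.* (a) With $\xi=\int\varphi_I(-s)\,dL(s)$, the stochastic Fubini theorem gives
$$S^{II}(t)=S^I(t)+\lambda\int_0^t\big(S^I(s)+\xi\big)\,ds.$$
The process $S^I$ is locally $d$-Hölder by [BDS, Theorem 2.6(a)], and the integral term is continuously differentiable.

(b) Fix a bounded open interval $I$ with rational endpoints and a rational $\eta>0$. Condition on there being $N\ge1$ jumps larger than $\eta$ in $I$, and select one of them, $(\tau,x)$, uniformly at random. Up to an additive random constant,
$$X(t)=Z(t)+x\varphi(t-\tau)\qquad(t\in I\cap\mathbb Q),$$
where $Z$ is independent of $(\tau,x)$ and $\tau$ is uniform on $I$.

For fixed $Z$, at most one value of $\tau$ can make the right side bounded for some $x\ne0$. Indeed, $x\varphi(\cdot-\tau)-x'\varphi(\cdot-\tau')$ is unbounded on $I\cap\mathbb Q$ when $\tau\ne\tau'$. So boundedness has conditional probability zero. Take the union over the countably many choices of $I$, $\eta$ and $N$. ∎

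## References

[Ba] P. Balança, Fine regularity of Lévy processes and linear (multi)fractional stable motion, *Electron. J. Probab.* 19 (2014).

[BDM] J. Bertoin, R. A. Doney, R. A. Maller, Passage of Lévy processes across power law boundaries at small times, *Ann. Probab.* 36 (2008), 160–197.

[BDS] B. C. Boniece, G. Didier, F. Sabzikar, On fractional Lévy processes: tempering, sample path properties and stochastic integration, arXiv:1910.00660.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BLS] C. Bender, A. Lindner, M. Schicks, Finite variation of fractional Lévy processes, *J. Theoret. Probab.* 25 (2012); arXiv:1012.5942.

[BR] A. Basse-O'Connor, J. Rosiński, Characterization of the finite variation property for a class of stationary increment infinitely divisible processes, *Stochastic Process. Appl.* 123 (2013); arXiv:1201.4366.

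[Br] J. Bretagnolle, $p$-variation de fonctions aléatoires, *Séminaire de Probabilités VI*, Lecture Notes in Math. 258, 1972.

[BW] A. Basse-O'Connor, M. Weber, On the $\Phi$-variation of stochastic processes with exponential moments, arXiv:1507.00605.

[DN] R. M. Dudley, R. Norvaiša, *Concrete Functional Calculus*, Springer, 2011.

[E] U. Einmahl, LIL type behavior of multivariate Lévy processes at zero, *Trans. Amer. Math. Soc.* 372 (2019), 6437–6464.

[EL] U. Einmahl, D. Li, Some results on two-sided LIL behavior, *Ann. Probab.* 33 (2005).

[FK] H. Fink, C. Klüppelberg, Fractional Lévy-driven Ornstein–Uhlenbeck processes and stochastic differential equations, *Bernoulli* 17 (2011), 484–506.

[FT] B. Fristedt, S. J. Taylor, Strong variation for the sample functions of a stable process, *Duke Math. J.* 40 (1973).

[KK] T. Kawada, N. Kôno, On the variation of Gaussian processes, Lecture Notes in Math. 330, 1973.

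[Le] D. Lépingle, La variation d'ordre $p$ des semi-martingales, *Z. Wahrsch. Verw. Gebiete* 36 (1976).

[M] T. Marquardt, Fractional Lévy processes with an application to long memory moving average processes, *Bernoulli* 12 (2006).

[MN] L. Mytnik, E. Neuman, Sample path properties of Volterra processes, arXiv:1101.4969.

[N] E. Neuman, The multifractal nature of Volterra–Lévy processes, arXiv:1306.3595.

[S] M. Savov, Small time two-sided LIL behavior for Lévy processes at zero, *Probab. Theory Related Fields* 144 (2009).

[T] S. J. Taylor, Exact asymptotic estimates of Brownian path variation, *Duke Math. J.* 39 (1972).

[Y] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936).
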